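\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\mcO{\mathcal{O}}
\def\T{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Explicit Petri general curves with surjective Wahl map]{Explicit Brill-Noether-Petri general curves with surjective Wahl map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $g\geq 2$ we write down one smooth curve of genus $g$ over $\QQ$ and prove that it is Brill-Noether-Petri general. Its Wahl map is surjective for $g=10$ and $g\geq 12$, that is, in every genus where this is possible. In these genera the curve is therefore not a limit of $K3$ sections. The same conclusions hold for the normalization of a general plane curve of degree $3g+3$ with eight points of multiplicity $g+1$, one point of multiplicity $g$ and one double point.
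\end{abstract}

\maketitle

\section{Introduction.}

A smooth curve $C$ of genus $g$ is \emph{Brill-Noether-Petri general}, or Petri general for short, if the map
$$H^0(C,L)\otimes H^0(C,\omega_C\otimes L^{-1})\rightarrow H^0(C,\omega_C)$$
is injective for all line bundles $L$ over the algebraic closure of the ground field. Gieseker \cite{Gi} proved that the general curve has this property, and Lazarsfeld \cite{La} found such curves on $K3$ surfaces. Arbarello, Bruno, Farkas and Sacc\`a \cite{ABFS} showed that they exist over $\QQ$ in every genus. They proved that a general \emph{Du Val curve}, that is, a general member of the linear system
$$L_g=\bigl|3g\ell-gE_1-\cdots-gE_8-(g-1)E_9\bigr|$$
on the blow-up of $\PP^2$ at nine suitable points, is Petri general. Farkas and Tarasca \cite{FT} then treated pointed curves, both on this surface and, following Treibich \cite{Tr}, on elliptic ruled surfaces. Du Val curves of smaller gonality are studied in \cite{FFR}.

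The theorem of \cite{ABFS} has two limitations. First, it does not single out a curve: some smooth members of $L_g$ violate the Petri condition, and the theorem does not say which. Second, Du Val curves differ from general curves with respect to the Wahl map
$$\nu:\bigwedge\nolimits^2H^0(C,\omega_C)\rightarrow H^0(C,\omega_C^{\otimes 3}).$$
By Ciliberto, Harris and Miranda \cite{CHM}, this map is surjective for the general curve of genus $g=10$ or $g\geq 12$. It is never surjective for a hyperplane section of a $K3$ surface \cite{Wa}, or of any other surface with canonical sections which is not a cone \cite{Lv}. All the examples above are sections of this kind. Farkas and Tarasca \cite[Section 2]{FT} asked for explicit Brill-Noether general pointed curves which are not limits of curves on $K3$ surfaces.

We remove both limitations by imposing one node and normalizing.

\vskip 3pt

Throughout, $g\geq 2$ and $n:=g+1$. Let $J$ be an elliptic curve with origin $0$, and let $\eta,P\in J$ with $P\notin\{0,\eta,\dots,n\eta\}$. For $0\leq i\leq n$, define a rational function $h_i$ on $J$ by
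$$\operatorname{div}(h_i)=[i\eta]+(i-1)[0]-i[\eta],\qquad h_i(P)=1.$$
Let $w$ be the fibre coordinate on the ruled surface $R:=\PP\bigl(\mcO_J\oplus\mcO_J([\eta]-[0])\bigr)$ over $J\setminus\{0,\eta\}$. For $c=(c_0,\dots,c_n)$, the equation
\begin{equation}\label{curve}
\sum_{i=0}^n c_ih_iw^i=0
\end{equation}
defines a curve of arithmetic genus $n$ on $R$, in the linear system considered in \cite{FT}. It is singular at $(P,1)$ if and only if
\begin{equation}\label{node}
\sum c_i=0,\qquad \sum ic_i=0,\qquad \sum c_i\,dh_i(P)=0.
\end{equation}

\begin{defin}
For a solution $c$ of (\ref{node}), we denote by $C(J,\eta,P,c)$ the normalization of the curve (\ref{curve}).
\end{defin}

In Section 6 we specify, for each $g$, an elliptic curve
$$J:\ y^2+xy=x^3+15^{500g}(x-x_1)(x-x_2)$$
over $\QQ$, two rational points $\eta$ and $P$, and an integral solution $c$ of (\ref{node}). No general choice is involved. We call the resulting curve $C_g$.

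\begin{theorem}\label{main}
For every $g\geq 2$, the curve $C_g$ is a Brill-Noether-Petri general curve of genus $g$ defined over $\QQ$. If $g=10$ or $g\geq 12$, its Wahl map is surjective.
\end{theorem}

The range is optimal. No curve of genus $g\leq 9$ has surjective Wahl map, because $\binom g2<5g-5$. No curve of genus $11$ does either, because the general one lies on a $K3$ surface \cite{MM}. Since surjectivity is an open condition, \cite{Wa} and \cite{Lv} give the following.

\begin{cor}
For $g=10$ and for every $g\geq 12$, there is a Brill-Noether-Petri general curve of genus $g$ over $\QQ$ which is not a limit of hyperplane sections of $K3$ surfaces. The only surfaces having its canonical model as a hyperplane section are cones.
\end{cor}

The pointed version asked for in \cite{FT} is given in Remark \ref{pointed}. We also obtain a statement about plane curves.

\begin{theorem}\label{duval}
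Work over an algebraically closed field of characteristic different from $2$. Let $S$ be the blow-up of $\PP^2$ at nine general points, and let $x\in S$ be general. A general member of $L_{g+1}$ singular at $x$ is irreducible with a single node, and its normalization is a Brill-Noether-Petri general curve of genus $g$. If $g=10$ or $g\geq 12$, the Wahl map of the normalization is surjective.
\end{theorem}

Section 6 also gives nine rational points for which this holds. Unlike the nine points of \cite{ABFS}, they depend on $g$.

\vskip 3pt

The closest earlier result on the Wahl map is due to Sernesi \cite{Se}. He proved surjectivity for normalizations of one-nodal curves on a general $K3$ surface, for $g=40,42$ and $g\geq 44$. We argue instead by reduction at two primes, using the description of the reduction given in Section 2. At $5$, the dual graph of $C_g$ is a chain of loops as in \cite{CDPR}, and the criterion of Jensen and Payne \cite{JP} applies (Section 3). At $3$, it is a fullerene graph with one edge replaced by a crossing (Section 4). Computing the Wahl map on graph curves is the method of \cite{CHM}, and Miranda \cite{Mi} used it to find planar graph curves whose Wahl map has corank one. In our graph the crossing removes that last dimension. Theorem \ref{duval} is proved in Section 5.

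\section{Preliminaries}

In Sections 2--4, $K$ is a complete discretely valued field of residue characteristic different from $2$, with uniformizer $\pi$ and valuation $v(\pi)=1$. We take $J$ to be the Tate curve with period $Q\in K^*$, and $\eta$, $P$ to be the classes of $q^{-1}$, $\zeta\in K^*$. We put $e:=v(q)$ and assume that
\begin{equation}\label{standing}
v(Q)\geq 500g,\qquad 1\leq e\leq 22,\qquad |v(\zeta)|\leq 165,\qquad v(1-q^i\zeta)\leq 0\ \ (0\leq i\leq n).
\end{equation}

The series $\theta(z)=\sum_{m\in\mathbb Z}(-1)^mQ^{m(m-1)/2}z^m$ satisfies $\theta(Qz)=-z^{-1}\theta(z)$. Its zeros are the points of $Q^{\mathbb Z}$, and they are simple. Hence $h_i$ is a constant multiple of $\theta(q^iz)\theta(z)^{i-1}\theta(qz)^{-i}$. After a change of fibre coordinate, (\ref{curve}) becomes
\begin{equation}\label{theta}
\sum_{i=0}^n\gamma_i\,\theta(q^iz)Y^i=0,\qquad \gamma_i:=\frac{c_i}{\theta(q^i\zeta)},
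\end{equation}
in the quotient of $\mathbb G_m^2$ by $(z,Y)\mapsto(Qz,qY)$. The conditions (\ref{node}) become
\begin{equation}\label{node2}
\sum c_i=\sum ic_i=\sum d_ic_i=0,\qquad d_i:=\frac{q^i\zeta\,\theta'(q^i\zeta)}{\theta(q^i\zeta)}.
\end{equation}
By (\ref{standing}), the terms $m=0,1$ of $\theta$ dominate at the points $q^i\zeta$, and
\begin{equation}\label{approx}
v\bigl(\theta(q^i\zeta)\bigr)=\min\bigl(0,v(q^i\zeta)\bigr),\qquad d_i\equiv\frac{q^i\zeta}{q^i\zeta-1}\pmod{\pi^3}.
\end{equation}

\begin{defin}
Let $a_1<\cdots<a_n$ be real numbers such that $a_k=a_j+e$ for exactly one pair $(j,k)$. To the segment $[a_1,a_n+e]$ attach, for each $i$, an edge joining $a_i$ to $a_i+e$. We call it the $i$-th \emph{chord} and give it the length
$$v(Q)-\sum_{l=1}^n\max\bigl(0,e-|a_i-a_l|\bigr).$$
At the point $a_k=a_j+e$, detach the $j$-th and $k$-th chords from the segment and join them to each other. We denote the resulting metric graph by $G(a)$.
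\end{defin}

The graph $G(a)$ is connected, with first Betti number $n-1=g$.

\begin{lem}\label{skeleton}
Let $c$ be a solution of (\ref{node}) with all $c_i\neq0$. Suppose that the numbers $a_i:=v(\gamma_i)-v(\gamma_{i-1})$ are as in the definition above. Then the curve (\ref{curve}) is geometrically integral, and its only singularity is an ordinary node. Its normalization has genus $g$. Over a finite extension of $K$, the normalization has a semistable reduction with rational components and metric dual graph $G(a)$.
\end{lem}

\begin{proof}
We compute the tropical curve of (\ref{theta}). Put $t=-v(Y)$ and $\psi(t)=\min_i\bigl(v(\gamma_i)-it\bigr)$. The slope of $\psi$ drops by one at each $a_i$. For fixed $m$, the least valuation of a term $z^mY^i$ in (\ref{theta}) is
$$\psi(t-me)+\tbinom m2v(Q)+m\,v(z).$$
The second difference of this sequence in $m$ is $\lambda(t-me)$, where
$$\lambda(t)=v(Q)-\sum_l\max\bigl(0,e-|t-a_l|\bigr)\geq v(Q)-ne>0.$$
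So every cell of the Newton subdivision lies between two consecutive rows $m$ and $m+1$. The transformation $(z,Y)\mapsto(Qz,qY)$ permutes these strips transitively.

Consider the strip between the rows $0$ and $1$. The segment $[i-1,i]$ of row $0$ is dominant at $t=a_i$, and that of row $1$ at $t=a_i+e$. Each of these values of $t$ gives a triangle of area $1/2$, except that $t=a_k=a_j+e$ gives a parallelogram of area $1$. The edges dual to the segments crossing the strip form a line, on which $t$ measures lattice length. The edge dual to the segment $[i-1,i]$ of row $0$ has length $\lambda(a_i)$. In the quotient it joins the points $a_i$ and $a_i+e$ of the line.

All edges have weight one. So the part of the curve over an open bounded edge is an open annulus, whose modulus is the length of the edge, and the part over each of the two rays is a punctured disc (see \cite{BPR}). The punctures are the points where the curve meets the sections $Y=0$ and $Y=\infty$. It meets them transversally, since $c_0c_n\neq0$. The part over a vertex is an affinoid whose reduction is defined by the initial form of (\ref{theta}). For a triangle, this reduction is a line with three points removed.

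For the parallelogram, the initial form is $\alpha_1+\alpha_2u+\alpha_3u'+\alpha_4uu'$ in monomial coordinates $u,u'$ along its sides. The curve is singular at $(P,1)$, and all the other pieces are smooth. So this form defines a singular curve, and it is the product of a binomial in $u$ and a binomial in $u'$. The formal fibre at their common zero has an equation $\xi\xi'=\varepsilon$ with $\varepsilon$ constant. It contains a singular point, so $\varepsilon=0$.

Thus there is one ordinary node. Normalizing it separates the branch along the two chords from the branch along the line. We obtain a semistable decomposition of the normalization with graph $G(a)$ and with all vertices of genus zero. The remaining claims follow.
\end{proof}

\section{One-nodal curves with Petri general normalization.}

We use the following result.

\begin{theorem}[Jensen--Payne {\cite[Theorem 1.1]{JP}}]\label{jp}
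Let $C$ be a smooth projective curve of genus $g$ over a complete nonarchimedean field, whose minimal skeleton is a chain of $g$ loops joined by bridges. Suppose that, in each loop, the ratio of the lengths of the two edges is not a ratio of two positive integers with sum at most $2g-2$. Then $C$ is Petri general.
\end{theorem}

\begin{prop}\label{petri}
Suppose that $v(q)=1$ and $v(1+q\zeta)=2$.
\begin{enumerate}
\item There is a unique solution of (\ref{node}) with $c_i=\pi^{i^2}$ for $3\leq i\leq n$. It has $v(c_0)=v(c_1)=v(c_2)=7$.
\item Let $c$ be any solution of (\ref{node}) whose entries have these valuations, up to a common additive constant. Then $C(J,\eta,P,c)$ is a Petri general curve of genus $g$.
\end{enumerate}
\end{prop}

\begin{proof}
The first two equations in (\ref{node2}) say that
$$\sum c_iY^i=(Y-1)^2\sum_{i=0}^{n-2}r_iY^i$$
for some $r_i\in K$. The entries $c_3,\dots,c_n$ determine $r_1,\dots,r_{n-2}$. We find $v(r_1)=9$, and $v(r_i)\geq16$ for $i\geq2$. The third equation reads $\sum r_iD_i=0$, where $D_i:=d_i-2d_{i+1}+d_{i+2}$.

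Put $u=q\zeta$. By (\ref{approx}), all the $D_i$ are integral, $D_1\equiv\frac12\pmod\pi$, and
$$D_0\equiv\frac{(1-q)^2\,u\,(u+1)}{(u-q)(u-1)(qu-1)}\pmod{\pi^3}.$$
Thus $v(D_0)=2$. So $r_0$ is uniquely determined, and $v(r_0)=7$. Part (1) now follows from $c_0=r_0$, $c_1=r_1-2r_0$ and $c_2=r_2-2r_1+r_0$, where $r_2=0$ if $n=3$.

By (\ref{approx}), the valuations of $\gamma_0,\gamma_1,\gamma_2,\dots$ are $8,7,7,9,16,25,\dots$, up to a common constant. Hence
$$a_1=-1,\qquad a_2=0,\qquad a_3=2,\qquad a_i=2i-1\ \ (i\geq4).$$
The only coincidence is $a_2=a_1+1$, so Lemma \ref{skeleton} applies. The intervals $[a_1,a_1+2]$ and $[a_i,a_i+1]$, for $i\geq3$, are disjoint. So $G(a)$ is a chain of $g$ loops joined by bridges. Every chord has length $v(Q)-1$. In each loop, the ratio of the two edge lengths is therefore $v(Q)-1>2g-2$, and Theorem \ref{jp} gives (2).
\end{proof}

\begin{rem}\label{pointed}
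The point $p$ where the curve meets the section $Y=\infty$ is rational over the field of definition of $(J,\eta,P,c)$. It retracts to the last vertex $a_n+1$ of the chain. In each loop, the difference of the two vertices has order $v(Q)>g$. Pflueger \cite{Pf} shows that if these orders all exceed $g$, then the marked chain, and with it the pointed curve $(C,p)$, satisfies the pointed Brill-Noether Theorem. For $g=10$ and $g\geq12$, the pointed curves $(C_g,p)$ therefore answer the question of Farkas and Tarasca.
\end{rem}

\section{The Wahl map of a graph curve with one crossing}

Let $X$ be a stable curve of genus $g$ over an algebraically closed field $\kappa$ of characteristic different from $2$. Assume that every component of $X$ is a smooth rational curve with three nodes, and let $G$ be the dual graph. Residues identify $H^0(X,\omega_X)$ with the space $H_1(G,\kappa)$ of flows on $G$. Every oriented edge is thus a linear form on this space.

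For a vertex $t$ of $G$, let $\Delta_t$ be the wedge product of two edges at $t$. For an edge $\epsilon$, choose another edge at each of its two ends, and let $T_\epsilon$ be their wedge product. The next lemma is the computation of \cite{CHM}. We include the proof to keep track of the characteristic.

\begin{lem}\label{criterion}
If the $5g-5$ alternating forms $\Delta_t$ and $T_\epsilon$ are linearly independent on $H_1(G,\kappa)$, then every smooth curve with stable reduction $X$ has surjective Wahl map.
\end{lem}

\begin{proof}
On a stable model, the Wahl map takes values in the sections of $\Omega^1\otimes\omega^{\otimes2}$, a sheaf which is flat over the base. On $X$, this sheaf has torsion of length one at each node. The quotient by the torsion is the sum of the trivial line bundles on the components. So $h^1=0$ and $h^0=5g-5$. By base change, it suffices to show that the Wahl map of $X$ has rank $5g-5$.

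Take a component $t$, with nodes at $\xi=0,1,\infty$. The forms $d\xi/\xi$ and $d\xi/(\xi-1)$ have Wahl image $\pm d\xi^3/\xi^2(\xi-1)^2$. So restriction to this component gives the functional $\pm\Delta_t$.

At a node $\epsilon$, take such coordinates $\xi,\xi'$ on the two branches, with the node at $0$ and the two chosen edges at $1$. The completed stalk of $\Omega^1_X$ is
$$\kappa[[\xi]]\,d\xi\oplus\kappa[[\xi']]\,d\xi'\oplus\kappa\,\xi d\xi',\qquad \xi'd\xi=-\xi d\xi'.$$
In terms of the generator $d\xi/\xi=-d\xi'/\xi'$, a section of $\omega_X$ is a function $A=A_0+A_1\xi+A_2\xi'+\cdots$. Up to sign, $A_1$ and $A_2$ are its flows along the two chosen edges. The coefficient of $\xi d\xi'$ in $A\,dB-B\,dA$ is $2(A_1B_2-A_2B_1)$. This gives the functional $\pm2T_\epsilon$, and the lemma follows.
\end{proof}

For the rest of this section, let $g=10$ or $g\geq12$, so that $n=11$ or $n\geq13$. Let $\T_n$ be the triangulation of the sphere with vertices $0,\dots,n$ and with the following triangles:
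$$\{i,i+1,i+6\},\quad\{i,i+5,i+6\}\qquad(1\leq i\leq n-7),$$
$$\{0,1,2\},\ \{0,2,3\},\ \{0,3,4\},\ \{0,4,5\},\ \{0,1,5\},\ \{1,5,6\},$$
and the images of the last six under $i\mapsto n-i$. The vertices $0,1,2,3,4,6$ and their images have degree $5$, and all others have degree $6$. So the dual of $\T_n$ is a fullerene graph, and $\T_{11}$ is the icosahedron.

Fullerene graphs are cyclically $5$-edge-connected \cite{Do}. Equivalently, no cycle of length $3$ or $4$ in $\T_n$ has vertices on both sides. Call two vertices $f,f'$ \emph{opposite} across an edge $uu'$ if $fuu'$ and $f'uu'$ are the two triangles on this edge. We claim that
\begin{equation}\label{opposite}
\text{opposite vertices are not adjacent, and are opposite across one edge only.}
\end{equation}
Indeed, an edge $ff'$, or a third common neighbour of $f$ and $f'$, would extend the path $fuf'$ to a cycle of length at most $4$. Since $u$ has degree at least $5$, this cycle would separate $u'$ from another neighbour of $u$. We call two vertices \emph{close} if they are adjacent or opposite.

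Put $s=3$ if $g=10$, and $s=5$ otherwise. Delete the edge $\{s,s+5\}$ from $\T_n$. This creates a quadrilateral whose vertices, in cyclic order, are
$$v_1=s,\qquad v_2=s-1,\qquad v_3=s+5,\qquad v_4=s+6.$$
In the dual graph, replace the resulting four-valent vertex by two edges which cross without meeting. We obtain a trivalent graph $G_g$ of genus $g$.

\begin{prop}\label{graph}
The forms $\Delta_t$ and $T_\epsilon$ of the graph $G_g$ are linearly independent.
\end{prop}

\begin{proof}
Write $[i]$ for the $i$-th coordinate on $\kappa^{n+1}$. A flow on a plane graph is given by the differences of a function on its faces. It passes straight through the crossing exactly when the linear form
$$\Lambda:=[v_1]-[v_2]+[v_3]-[v_4]$$
vanishes. So $H_1(G_g,\kappa)$ is $\ker\Lambda$ modulo the constants.

Let $w_j$ be the third vertex of the triangle lying outside the quadrilateral on the side $v_jv_{j+1}$, with indices modulo $4$. We may take the forms to be the following.
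\begin{itemize}
\item For each remaining triangle $t=ijk$, positively oriented,
$$\Delta_t=[i]\wedge[j]+[j]\wedge[k]+[k]\wedge[i].$$
\item For each edge $\epsilon=uu'$ lying on two remaining triangles $fuu'$ and $f'uu'$,
$$T_\epsilon=([f]-[u])\wedge([f']-[u]).$$
\item For the two edges through the crossing,
$$T'=([w_1]-[v_2])\wedge([w_3]-[v_4]),\qquad T''=([w_2]-[v_2])\wedge([w_4]-[v_4]).$$
\end{itemize}
We say that a pair $\{i,j\}$ \emph{occurs} in a form if the coefficient of $[i]\wedge[j]$ is nonzero. Only close pairs occur in the forms of the first two kinds.

Let $\Omega$ be a linear combination of all these forms which vanishes on $\ker\Lambda$. Then $\Omega=\Lambda\wedge\mu$ for some $\mu=\sum\mu_i[i]$.

\vskip 3pt
\emph{Step 1: $\mu_f=0$ for $f\notin\{v_1,\dots,v_4\}$.} The coefficient of $[v_j]\wedge[f]$ in $\Omega$ is $\pm\mu_f$. So it suffices to find one $j$ such that $\{v_j,f\}$ occurs in none of the forms.

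The pairs $\{w_1,v_3\}$, $\{w_2,v_1\}$, $\{w_3,v_1\}$, $\{w_4,v_3\}$ are opposite in $\T_n$ across the four sides of the quadrilateral. By (\ref{opposite}), they occur in none of the forms. This settles $f=w_1,\dots,w_4$. For any other $f$, it is enough to check that $f$ is not close to all four $v_j$.

If $n=11$, the four remaining vertices are the antipodes of the $v_j$ in the icosahedron, and antipodal vertices are not close.

If $n\geq13$, then $(v_1,v_2,v_3,v_4)=(5,4,10,11)$. Moreover $w_1=0$, $w_2=9$, $w_4=6$ and $w_3\geq13$. The list of triangles gives the following table, in which $f_1\geq12$ and $f_2,f_3\geq13$ depend on $n$.
$$
\begin{array}{c|l|l}
\text{vertex}&\text{adjacent}&\text{opposite}\\\hline
0&1,2,3,4,5&6,7,8,9,10\\
1&0,2,5,6,7&3,4,8,11,12\\
2&0,1,3,7,8&4,5,6,9,f_1\\
3&0,2,4,8,9&1,5,7,10,f_2\\
4&0,3,5,9,10&1,2,8,11,f_3\\
5&0,1,4,6,10,11&2,3,7,9,12,w_3
\end{array}
$$
Apart from the $v_j$ and the $w_j$, only $1$, $2$ and $3$ are close to both $4$ and $5$. The vertices $1$ and $2$ are not close to $10$, and $3$ is not close to $11$. This completes Step 1. As a result, only pairs contained in $\{v_1,\dots,v_4\}$ can occur in $\Omega$.

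\vskip 3pt
\emph{Step 2: the coefficients of the edge forms vanish.} If $n\geq13$, the table shows that $\{0,11\}$ occurs only in $T'$, and $\{4,6\}$ only in $T''$. If $n=11$, the same is true of $\{w_1,w_3\}$ and $\{w_2,w_4\}$, which are antipodal pairs. Hence $T'$ and $T''$ have coefficient zero.

By (\ref{opposite}), the opposite pair $\{f,f'\}$ of a form $T_\epsilon$ occurs in no other remaining form. It is not contained in $\{v_1,\dots,v_4\}$, since the only non-adjacent pair there is opposite across the deleted edge. Hence every $T_\epsilon$ has coefficient zero.

\vskip 3pt
\emph{Step 3: the coefficients of the $\Delta_t$ vanish.} If two remaining triangles share an edge, that edge does not occur in $\Omega$, so the two triangles have the same coefficient. These triangles form a disc, so they all have one coefficient $\delta$. The sum of the forms $\Delta_t$ over all triangles of $\T_n$ is zero. Therefore
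$$\Omega=\pm\delta\,([v_1]-[v_3])\wedge([v_2]-[v_4]).$$
Since $\operatorname{char}\kappa\neq2$, the forms $\Lambda$, $[v_1]-[v_3]$ and $[v_2]-[v_4]$ are linearly independent. From $\Lambda\wedge\Omega=0$ we get $\delta=0$.
\end{proof}

It remains to realize $G_g$ by a curve (\ref{curve}). Put $\alpha_i=4i$ for $1\leq i\leq n$, with the four exceptions
$$\alpha_1=0,\qquad\alpha_s=4s+1,\qquad\alpha_{s+6}=4s+23,\qquad\alpha_n=4n+4.$$
Define $b_0,\dots,b_n$ by $b_{s+6}=0$ and $b_i-b_{i-1}=\alpha_i-\alpha_{s+6}$, and set
\begin{equation}\label{beta}
\beta_i:=b_i+\min\bigl(0,\,22(i-s)-55\bigr).
\end{equation}

\begin{prop}\label{wahl}
Suppose that $v(q)=22$ and $v(\zeta)=-22s-55$.
\begin{enumerate}
\item There is a unique solution of (\ref{node}) with $c_i=\pi^{\beta_i}$ for $i\notin\{s,s+5,s+6\}$. It has $v(c_i)=\beta_i$ for all $i$.
\item Let $c$ be any solution of (\ref{node}) whose entries have these valuations, up to a common additive constant. Then $C(J,\eta,P,c)$ has genus $g$ and surjective Wahl map.
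\end{enumerate}
\end{prop}

\begin{proof}
The $\alpha_i$ are strictly increasing. So $b_i\geq0$, with equality exactly for $i=s+5,s+6$. The sequence $b_i+22(i-s)-55$ has differences $\alpha_i-\alpha_s$, and $b_s=\sum_{l=1}^5(23-4l)=55$. So this sequence is also nonnegative, and it vanishes exactly for $i=s-1,s$. Hence $\beta_i\geq0$, with equality exactly for $i=s-1,s,s+5,s+6$.

By (\ref{approx}), we have $d_{s-1}\equiv d_s\equiv1$ and $d_{s+5}\equiv d_{s+6}\equiv0$ modulo $\pi$. As a system in $c_s,c_{s+5},c_{s+6}$, the equations (\ref{node2}) therefore have determinant $\pm1$ modulo $\pi$. Since $c_{s-1}=1$, the solution is $(c_s,c_{s+5},c_{s+6})\equiv(-1,-1,1)$. This proves (1).

By (\ref{approx}), $v(\gamma_i)=b_i$ up to a common constant. So the sequence $a$ is a translate of $\alpha$. The only coincidence is $\alpha_{s+6}=\alpha_s+22$, and Lemma \ref{skeleton} applies.

The tropical curve in the proof of that lemma lies on a cylinder. Remove its two rays and close the cylinder to a sphere. The complementary regions are then indexed by the exponents $0,\dots,n$ of $Y$. The two extreme vertices become bivalent, and we suppress them. The regions around the other trivalent vertices are as follows:
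\begin{itemize}
\item at $\alpha_i$ they are $i-1,i,j$, where $j=\#\{l:\alpha_l+22<\alpha_i\}$;
\item at $\alpha_j+22$ they are $j-1,j,i$, where $i=\#\{l:\alpha_l<\alpha_j+22\}$.
\end{itemize}
Substituting the values of the $\alpha_l$, we obtain exactly the triangles of $\T_n$ other than $\{s-1,s,s+5\}$ and $\{s,s+5,s+6\}$. These two are replaced by the crossing at $\alpha_{s+6}$. So the stable reduction has dual graph $G_g$. Part (2) now follows from Proposition \ref{graph} and Lemma \ref{criterion}.
\end{proof}

\section{Nodal Du Val curves}

Let $S$ be the blow-up of $\PP^2$ at nine distinct points $p_1,\dots,p_9$ of a smooth cubic, and let $J\subset S$ be the strict transform of the cubic. Then $L_n=|nJ+E_9|$. Take $p_9$ as the origin of $J$, and define $\eta$ by $\mcO_J(J)\cong\mcO_J([\eta]-[0])$.

\begin{lem}\label{cone}
Suppose that the three equations (\ref{node}) are independent. Let $c$ be a solution with $c_0c_n\neq0$ such that the curve (\ref{curve}) is integral, with a node as its only singularity. Then $C(J,\eta,P,c)$ is a limit in $\mathcal M_g$ of normalizations of integral one-nodal curves in $L_n$. The nodes of these curves impose three independent conditions on $L_n$.
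\end{lem}

\begin{proof}
The restriction of $\mcO_S(iJ+E_9)$ to $J$ is $\mcO_J([i\eta])$. Since $h^0(\mcO_S(E_9))=1$ and $h^1(\mcO_S(E_9))=0$, induction on $i$ gives
$$h^0\bigl(\mcO_S(iJ+E_9)\bigr)=i+1,\qquad h^1\bigl(\mcO_S(iJ+E_9)\bigr)=0.$$
Choose $f_i\in H^0(\mcO_S(iJ+E_9))$ not vanishing identically on $J$, and let $\tau$ be an equation of $J$. The sections $\tau^{n-i}f_i$ form a basis of $H^0(\mcO_S(nJ+E_9))$.

Let $\mathcal S$ be the blow-up of $S\times\mathbb A^1_t$ along $J\times\{0\}$. Its fibre over $t=0$ is $S\cup R$. The sections $t^i\tau^{n-i}f_i$ vanish to order $n$ along $R$. Dividing them by the $n$-th power of an equation of $R$ gives sections $\sigma_i$ of a line bundle on $\mathcal S$. After rescaling the $f_i$, the $\sigma_i$ restrict on $R$ to the terms $h_iw^i$ of (\ref{curve}). On the component $S$, the section $\sigma_0$ cuts out $E_9$ and the others vanish.

Over the completion of $\mathbb A^1$ at $0$, choose a section $x(t)$ of $\mathcal S$ through $(P,1)\in R$. Being singular at $x(t)$ imposes three linear conditions on $\sum c_i\sigma_i$, and these are independent at $t=0$. So $c$ extends to a solution $c(t)$.

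We obtain a flat family of curves whose special fibre is the curve (\ref{curve}) with the rational tail $E_9$ attached transversally. The node $(P,1)$ persists along $x(t)$. The node on $S\cap R$ is smoothed, because the total space of the family is smooth there. Normalizing along $x(t)$ and contracting the tail proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{duval}]
Let $F$ be the ground field. Consider the data consisting of:
\begin{itemize}
\item nine distinct points lying on a unique cubic, which is smooth;
\item a point $x\in S$ at which a singularity imposes three independent conditions on $L_n$;
\item a member of $L_n$ which is singular at $x$.
\end{itemize}
These data form an irreducible variety $\mathcal B$, namely a projective bundle over an irreducible base. The integral one-nodal curves form an open subset of $\mathcal B$. On this subset, Petri generality of the normalization and surjectivity of its Wahl map are open conditions. It therefore suffices to satisfy each of them separately over some extension of $F$.

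Take $K=F((\pi))$ and $Q=\pi^{500g}$. For the Petri condition, apply Proposition \ref{petri} with $q=\pi$ and $\zeta=-(1+\pi^2)/\pi$. For the Wahl map, apply Proposition \ref{wahl} with $q=\pi^{22}$ and $\zeta=\pi^{-22s-55}$.

In each case, embed $J$ as a plane cubic. Choose nine distinct points on it, over $\overline K$, so that the strict transform has normal bundle $\mcO_J([\eta]-[0])$. This bundle is nontrivial, so the cubic through the nine points is unique. The equations (\ref{node}) are independent by part (1) of the proposition used, and the other hypotheses of Lemma \ref{cone} hold by Lemma \ref{skeleton}. Lemma \ref{cone} now gives the required point of $\mathcal B$.
\end{proof}

\section{An explicit curve in every genus}

Let $s=3$ if $g=10$, and $s=5$ for all other $g\geq2$. Put
$$q_0=5\cdot3^{22},\qquad \zeta_0=-\frac{1+25\cdot3^{-22s-33}}{q_0}.$$
The nodal cubic $y^2+xy=x^3$ is parametrized by
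$$x(u)=\frac{u}{(1-u)^2},\qquad y(u)=\frac{u^2}{(1-u)^3},\qquad u=\frac{y}{x+y}.$$
Let $\eta=(x_1,y_1)$ and $P=(x_2,y_2)$ be the points with parameters $q_0^{-1}$ and $\zeta_0$. Both lie on the curve
$$J:\ y^2+xy=x^3+15^{500g}(x-x_1)(x-x_2).$$

\begin{lem}\label{tate}
The triple $(J,\eta,P)$ satisfies (\ref{standing}) over $\QQ_3$ and over $\QQ_5$. Over $\QQ_5$ we have $v(q)=1$ and $v(1+q\zeta)=2$. Over $\QQ_3$ we have $v(q)=22$ and $v(\zeta)=-22s-55$.
\end{lem}

\begin{proof}
Let $l\in\{3,5\}$, let $v$ be the $l$-adic valuation, and put $N=500g$. The numbers $q_0$ and $\zeta_0$ have the stated properties. So it suffices to show that $J$ is a Tate curve with $v(Q)\geq N$, and that $q/q_0$ and $\zeta/\zeta_0$ are congruent to $1$ modulo $l^3$.

We have $0<v(x_1)\leq22$ and $0<v(x_2)\leq165$. The discriminant of $J$ is congruent to $-15^Nx_1x_2$ modulo $l^{2N}$, and the reduction of $J$ is a split nodal cubic. So $J$ is a Tate curve with $v(Q)\geq N$ (see \cite[Chapter V]{Si}).

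The equation of $J$ and Tate's equation are both minimal, and both reduce to $y^2+xy=x^3$ modulo $l^N$. Over a local ring, the only changes of Weierstrass coordinates which preserve this last equation are the identity and $y\mapsto-x-y$. So we may choose the isomorphism between the two curves to be the identity modulo $l^N$.

A point reducing to the node has a Tate parameter $u$ with $0<|v(u)|\leq v(Q)/2$. Its coordinates on Tate's curve are $x(u)$ and $y(u)$, up to terms of valuation at least $v(Q)-|v(u)|$. For $\eta$ and $P$, this forces $|v(u)|=v(x_i)\leq165$. In the formula $u=y/(x+y)$, the numerator and denominator then have valuation at most $330$. The errors have valuation at least $N-165\geq835$. The congruences follow.
\end{proof}

By Lemma \ref{tate} and part (1) of Propositions \ref{petri} and \ref{wahl}, the following vectors are well defined.
\begin{itemize}
\item Let $c'$ be the primitive integral solution of (\ref{node}) whose entries $c'_i$, for $i\geq3$, are a common positive multiple of the numbers $5^{i^2}$.
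\item If $g=10$ or $g\geq12$, let $c''$ be the primitive integral solution of (\ref{node}) whose entries $c''_i$, for $i\notin\{s,s+5,s+6\}$, are a common positive multiple of the numbers $3^{\beta_i}$. Here $\beta_i$ is given by (\ref{beta}).
\end{itemize}
Put $M=50n^2$, and set
$$c:=\begin{cases}3^Mc'+5^Mc''&\text{if }g=10\text{ or }g\geq12,\\ c'&\text{otherwise,}\end{cases}\qquad C_g:=C(J,\eta,P,c).$$

\begin{proof}[Proof of Theorem \ref{main}]
The vector $c$ solves the linear equations (\ref{node}), and $C_g$ is defined over $\QQ$.

The $5$-adic valuations of the entries of $c'$ are at most $n^2<M$. So the entries of $c$ have the same $5$-adic valuations as those of $c'$. By Proposition \ref{petri}, applied over $\QQ_5$, the curve $C_g$ is geometrically connected of genus $g$, and it is Petri general.

Suppose that $g=10$ or $g\geq12$. The $3$-adic valuations of the entries of $c''$ are $\beta_i\leq b_i<M$. So the entries of $c$ have the same $3$-adic valuations as those of $c''$. By Proposition \ref{wahl}, applied over $\QQ_3$, the Wahl map of $C_g$ is surjective.

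Both properties are unaffected by extension of the ground field, so the theorem follows.
\end{proof}

\begin{rem}
The order of $\eta$ is infinite or at least $500g$, as one sees over $\QQ_5$. So the nine rational points $m\eta$ of the plane cubic $J$, for $m=0,\pm1,\pm2,\pm3,4,-5$, are distinct. Their sum is $-\eta$. On their blow-up, $J$ therefore has normal bundle $\mcO_J([\eta]-[0])$. By Lemma \ref{cone}, applied to $C_g$, the conclusion of Theorem \ref{duval} holds for these nine points.
\end{rem}

\end{document}
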